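\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}

\title{A short proof of sharp thresholds and convergence\\
for a nonlocal bistable equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's threshold and convergence theorems for the
bistable equation $u_t=J*u-u+f(u)$ on $\R^d$. It rests on one sliding
lemma: a stationary solution lying above a nonzero decaying subsolution
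equals either that subsolution or the constant $1$. The lemma gives both
the spreading criterion and the uniqueness of the critical radius for
$u_0=\one_{B_R}$, without traveling waves or spectral theory. Convergence
follows from a gradient inequality valid on uniform neighborhoods, so no
compactness in $L^2$ is needed. The proof also shows that the critical
radius is unique for $C^1$ reactions, and it bounds the spreading radius
explicitly.
\end{abstract}

\section{Introduction}

This note concerns the long-time behavior of solutions of
\begin{equation}\label{eq:main}
 u_t=J*u-u+f(u),\qquad t>0,\quad x\in\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
where $d\ge1$ and $u_0$ is measurable with $0\le u_0\le1$. We say that $u$
\emph{becomes extinct} if $u(t)\to0$ in $L^\infty(\R^d)$ as $t\to\infty$,
and that it \emph{spreads} if $u(t)\to1$ in $L^\infty(B_r)$ for all $r>0$.
Here $B_r=B_r(0)$ is the open ball and $\omega_d=|B_1|$. The solution
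with $u_0=\one_{B_R}$ is denoted by $u^R$.

Hu \cite{Hu} recently classified the limits of solutions with compactly
supported data, and proved that for analytic $f$ a single radius
separates extinction from spreading in the family $u^R$. Our purpose is
to prove these theorems in full by a simpler argument.

\subsection{Assumptions on the nonlinearity}

Put $F(s)=\int_0^sf$ and $H(s)=s-f(s)$. We always assume $F(1)>0$ and the
following two conditions.
\begin{itemize}[leftmargin=3em]
\item[(F1)] $f$ is $C^1$ and vanishes at $0$, $\vartheta$ and $1$, where
$0<\vartheta<1$. It is negative on $(0,\vartheta)$ and positive on
$(\vartheta,1)$, and $f'(0)<0$, $f'(\vartheta)>0$, $f'(1)<0$.
\item[(F2)] $m:=\min_{[0,1]}H'>0$.
\end{itemize}
Then $F$ has one zero $\beta$ in $(\vartheta,1)$, it is negative on
$(0,\beta)$, and $F\le F(1)$ on $[0,1]$. We call $f$ \emph{analytic near}
$I\subset[0,1]$ if it agrees on $O\cap[0,1]$ with a real analytic function
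on an open set $O\supset I$.

\subsection{Assumptions on the kernel}

Condition (KR) is always in force, and (KM) is mentioned when it is used.
\begin{itemize}[leftmargin=3em]
\item[(KR)] $J\in C^2\cap L^\infty\cap W^{2,1}(\R^d)$ is a radial
probability density with finite second moment, positive almost everywhere
on some ball $B_\rho$.
\item[(KM)] Moreover, $J(x)=j(|x|)$ with $j$ nonincreasing.
\end{itemize}

\subsection{Previous results}

For local diffusion, sharp thresholds were obtained by Zlato\v s
\cite{Zl}, Du and Matano \cite{DM}, Pol\'a\v cik \cite{Po}, and Muratov
and Zhong \cite{MZ}. For \eqref{eq:main} with $d=1$, see Zhang, Li and
Yang \cite{ZLY}, Besse, Capel, Faye and Fouilh\'e \cite{BCFF}, and Alfaro,
Ducrot and Kang \cite{ADK}. The closest work is \cite{Hu}, and we know of
no other proof of its theorems. There, spreading is deduced from the
traveling waves of Bates, Fife, Ren and Wang \cite{BFRW} and the radial
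barriers of Fife and Wang \cite{FW}, after a polynomial approximation of
$f$. Sharpness is deduced from the convergence of all threshold
solutions, a principal eigenvalue on a large ball, and a countability
argument.

The methods used below are classical. Sliding and moving planes are taken
from Berestycki and Nirenberg \cite{BN}; for nonlocal moving planes see
Jarohs \cite{Ja}. Sliding a subsolution built on a large ball is a
standard way to prove invasion or Liouville theorems; see \cite{BHM} and,
for convolution operators, Brasseur, Coville, Hamel and Valdinoci
\cite{BCHV}. For local equations, it is known that ground states cannot be
ordered \cite{BJP,MZ}, and comparison with small translates is used to
prove sharpness in \cite{DM}. Our proof of the gradient inequality
follows the local inversion argument of Simon \cite{Si} and Jendoubi
\cite{Je}; such inequalities were applied to nonlocal problems in
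\cite{FIP}.

Several steps are kept from \cite{Hu} and proved again here: the
estimates \eqref{eq:L1}, \eqref{eq:ut} and \eqref{eq:ball}, the
reflection inequality (which for local equations goes back to Jones
\cite{Jo}) with the $L^2$ bound it yields, and Lemmas~\ref{lem:int} and
\ref{lem:fred}. The test function $|\partial_1U|$ in
Lemma~\ref{lem:unst} also appears in \cite{Hu}, where it is attributed to
Chmaj and Ren.

\subsection{Known results used in the proofs}

Besides textbook analysis, we use only the finite-dimensional inequality
of \L ojasiewicz.

\begin{theoremA}[\cite{Lo}]
If $\Gamma$ is real analytic near $0\in\R^n$ and $\nabla\Gamma(0)=0$,
there are $p\in(1,2]$ and $C>0$ such that
$|\Gamma(\xi)-\Gamma(0)|\le C|\nabla\Gamma(\xi)|^p$ for all small $\xi$.
\end{theoremA}

\subsection{Main results}

Let $\cS$ be the set of stationary solutions $U:\R^d\to[0,1]$, that is,
solutions of $H(U)=J*U$. Since $U=H^{-1}(J*U)$, they are Lipschitz and
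$C^1$. Let $\cS_0$ consist of those that tend to zero at infinity. Put
$X=L^2\cap L^\infty$ with norm $\|\cdot\|_2+\|\cdot\|_\infty$, and define
$\cL_U\phi=J*\phi-H'(U)\phi$ on $L^2(\R^d)$.

\begin{theorem}\label{thm:stat}
Assume \textup{(KM)} and let $U\in\cS_0\setminus\{0\}$. Then
$U(x)=V(|x-x_*|)$ for a unique pair $(x_*,V)$, and
\begin{gather*}
 V'<0\ \text{on }(0,\infty),\qquad \beta<V(0)<1,\\
 U\in L^1\cap H^1,\qquad \int|x|^2U\,dx<\infty,\qquad \int f(U)\,dx=0.
\end{gather*}
If $f\in C^2((0,1))$, then $V\in C^2([0,\infty))$.
\end{theorem}

Convergence is proved under the hypothesis of \cite{Hu}:
\begin{itemize}[leftmargin=3em]
\item[(A)] For each $U\in\cS_0\setminus\{0\}$, either $f$ is analytic near
$[0,\|U\|_\infty]$, or
$\ker\cL_U=\operatorname{span}\{\partial_1U,\dots,\partial_dU\}$.
\end{itemize}

\begin{theorem}\label{thm:dyn}
Assume \textup{(KM)} and \textup{(A)}. Let $u_0$ have compact support, and
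let $C_0$ be the closed convex hull of its essential support. Exactly one
of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u(t)\to0$ in $X$;
\item $u$ spreads;
\item $u(t)\to U$ in $X$ for some $U\in\cS_0\setminus\{0\}$, whose center
$x_*$ belongs to $C_0$.
\end{enumerate}
\end{theorem}

For the threshold theorem, set $T_f=m^{-1}\log(4/\vartheta)$ and
\[
 \underline R=\bigl[\omega_d\|J\|_\infty(e^{T_f}-1)\bigr]^{-1/d},\qquad
 \overline R=\frac{d}{4F(1)}\int|z|J(z)\,dz .
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are radii with
$\underline R\le R_{\rm ext}\le R_{\rm prop}\le\overline R$ such that
$u^R$ becomes extinct exactly when $R<R_{\rm ext}$ and spreads exactly when
$R>R_{\rm prop}$.
\item Assume \textup{(KM)}. Then $R_{\rm ext}=R_{\rm prop}=:R_*$. For
every radial $U\in\cS_0\setminus\{0\}$, the operator $\cL_U$ has a positive
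eigenvalue with a nonnegative radial eigenfunction. If \textup{(A)} holds,
in particular if $f$ is analytic near $[0,1]$, then $u^{R_*}(t)$ converges
in $X$ to a radial nonincreasing $U_*\in\cS_0\setminus\{0\}$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.1, 1.2 and 1.5 of \cite{Hu}. Two
conclusions are stronger. In \cite{Hu} the equality
$R_{\rm ext}=R_{\rm prop}$ requires analyticity, and the bound
$\overline R$ is proved for $R_{\rm ext}$ rather than $R_{\rm prop}$.

Section~\ref{sec:basic} contains the sliding lemma, the spreading
criterion and compactness. Sections~\ref{sec:stat}, \ref{sec:conv} and
\ref{sec:thr} prove the three theorems in order, and
Section~\ref{sec:rem} collects two remarks.

\section{Basic estimates and compactness}\label{sec:basic}

\subsection{The semiflow}

Extend $H$ from $[0,1]$ to a $C^1$ function on $\R$ that is affine outside
$[0,1]$, and redefine $f$ and $F$ there accordingly. Then $H'$ is bounded
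and uniformly continuous, and $H'\ge m$. Since $H'(0)>1$, we can fix
$\gamma,\delta>0$ with
\begin{equation}\label{eq:tail}
 H'\ge1+\gamma\quad\text{on }[0,\delta].
\end{equation}

It is convenient to use functions defined at every point. Let $\cB$ be
the Banach space of bounded Borel functions, with $\|\cdot\|_\infty$ now
the supremum norm, and let $X$ now denote $\cB\cap L^2$. We choose a Borel
representative of $u_0$ with values in $[0,1]$, vanishing outside $C_0$
when the support is compact. The map
\[
 G(v)=H(v)-J*v
\]
is globally Lipschitz on $\cB$, $X$ and $L^2$, and is $C^1$ on $\cB$ and
$X$. Hence \eqref{eq:main}, which reads $u_t=-G(u)$, has a unique solution
$u\in C^2([0,\infty);\cB)$. It represents the unique $L^\infty$ solution,
and it is $C^2$ in $X$ if $u_0\in X$. The energy
\[
 \E(v)=\tfrac12\langle v-J*v,v\rangle-\int F(v)
 =\tfrac14\iint J(x-y)\bigl(v(x)-v(y)\bigr)^2\,dx\,dy-\int F(v)
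\]
satisfies $D\E(v)h=\langle G(v),h\rangle$, where
$\langle\cdot,\cdot\rangle$ is the $L^2$ product. So for $u_0\in X$,
\begin{equation}\label{eq:diss}
 \frac{d}{dt}\E(u(t))=-\|u_t(t)\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $K$ be a bounded integral operator with nonnegative kernel on the
bounded Borel functions on an open set $D$. Let $w$ be $C^1$ in time with
values in this space, and let $w_t=Kw-aw$, where $a(t,x)\ge m$ is
continuous in $t$. Then, for $0\le s\le t$,
\begin{gather}
 w_+(t)\le e^{-m(t-s)}w_+(s)+\int_s^te^{-m(t-\tau)}Kw_+(\tau)\,d\tau,
 \label{eq:duh}\\
 w_+(t)\le e^{-mt}e^{tK}w_+(0).\label{eq:lin}
\end{gather}
Both inequalities also hold with $|w|$ in place of $w_+$.
\end{lemma}

\begin{proof}
Variation of constants at each $x$ gives \eqref{eq:duh}, and iterating it
with $s=0$ gives \eqref{eq:lin}. For $|w|$, add the inequalities for $w$
and $-w$.
\end{proof}

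The lemma applies with $K=J*$ to the difference of two solutions $u,v$,
with $a=\int_0^1H'(v+s(u-v))\,ds$. Thus ordered data give ordered
solutions, and $0\le u\le1$. Comparison with $z'=f(z)$ shows that
\begin{equation}\label{eq:ext}
 \|u(t_0)\|_\infty<\vartheta\ \text{ for some }t_0
 \quad\Longrightarrow\quad u\text{ becomes extinct}.
\end{equation}
Expanding $e^{tJ*}$ and using $\|J^{*n}\|_\infty\le\|J\|_\infty$ for the
convolution powers with $n\ge1$, we get
\begin{equation}\label{eq:L1}
 \|u(t)-v(t)\|_\infty\le
 e^{-mt}\bigl(1+(e^t-1)\|J\|_\infty\|u_0-v_0\|_1\bigr).
\end{equation}
The lemma also applies to $w=\pm u_t$, with $a=H'(u)$. So $u_t(0)\ge0$
implies $u_t\ge0$, and for $u_0\in X$,
\begin{equation}\label{eq:ut}
 \|u_t(t)\|_\infty\le e^{-m(t-s)}\|u_t(s)\|_\infty
 +\|J\|_2\int_s^te^{-m(t-\tau)}\|u_t(\tau)\|_2\,d\tau .
\end{equation}
Finally, if $u\to1$ in $L^1_{\rm loc}$, then $J*(1-u)\to0$ uniformly on
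compact sets, and so does $1-u$ by \eqref{eq:duh}. In the same way,
extinction implies $\sup_xu(t,x)\to0$. Null sets therefore play no role in
the definitions of extinction and spreading.

\subsection{The sliding lemma}

By a \emph{subsolution} we mean an upper semicontinuous function
$\varphi:\R^d\to[0,1]$ with $H(\varphi)\le J*\varphi$ everywhere.

\begin{lemma}\label{lem:smp}
If $\varphi$ is a subsolution and $\varphi\le W\in\cS$, then either
$\varphi<W$ everywhere or $\varphi\equiv W$.
\end{lemma}

\begin{proof}
The set $Z=\{\varphi=W\}$ is closed by semicontinuity. If $x\in Z$, then
$J*(W-\varphi)(x)\le0$, so $Z$ contains almost every point of
$B_\rho(x)$. Being closed, it contains $B_\rho(x)$. Hence $Z$ is also open.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $\varphi\not\equiv0$ be a subsolution that tends to zero at infinity.
Then $\vartheta<\max\varphi<1$. If $\varphi\le W\in\cS$, then
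$W\equiv\varphi$ or $W\equiv1$.
\end{lemma}

\begin{proof}
Let $M=\max\varphi>0$. At a maximum point $H(M)\le J*\varphi\le M$, so
$f(M)\ge0$ and $M\ge\vartheta$. Lemma~\ref{lem:smp}, applied with the
constants $\vartheta$ and $1$, excludes $M=\vartheta$ and $M=1$.

Suppose that $W\not\equiv\varphi$. Put $W_h=W(\cdot+h)$ and
$\mathcal T=\{h\in\R^d:\varphi\le W_h\}$. This set is closed and contains
$0$. We show that it is open.

Let $h\in\mathcal T$. If $\varphi\equiv W_h$, then $h\ne0$ and
$\varphi\le W=\varphi(\cdot-h)$. Iterating gives
$\varphi(x)\le\varphi(x-nh)\to0$, which is false. So $\varphi<W_h$ by
Lemma~\ref{lem:smp}. For $h'$ near $h$, the inequality $\varphi<W_{h'}$
persists on the compact set $\{\varphi\ge\delta\}$. Put
$\zeta=(\varphi-W_{h'})_+$. Where $\zeta>0$ we have
$0\le W_{h'}<\varphi<\delta$, so by \eqref{eq:tail},
\[
 (1+\gamma)\zeta\le H(\varphi)-H(W_{h'})\le J*\zeta\le\|\zeta\|_\infty .
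\]
Therefore $\zeta\equiv0$ and $h'\in\mathcal T$.

It follows that $\mathcal T=\R^d$, so $\iota:=\inf W\ge M>\vartheta$.
From $H(W)=J*W\ge\iota$ we get $H(\iota)\ge\iota$, that is,
$f(\iota)\le0$. Hence $\iota=1$.
\end{proof}

\subsection{A spreading criterion}

\begin{lemma}\label{lem:spread}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $R>\overline R$, then $u^R$ spreads.
\item For each $b\in(\vartheta,1)$ there is $L_b>0$ such that $u$ spreads
whenever $u(t_0)\ge b$ on $B_{L_b}$ for some $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the closed ball about $0$ of radius $r\in(\overline R,R)$. The
symmetric difference of $B$ and $B+z$ has measure at most $|z|$ times the
perimeter $d\omega_dr^{d-1}$. Hence
\begin{equation}\label{eq:ball}
 \E(\one_B)\le\omega_dr^{d-1}F(1)(\overline R-r)<0 .
\end{equation}
On the weakly compact convex set $\{v\in L^2:0\le v\le\one_B\}$, write
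\[
 \E(v)=\int\bigl(\tfrac12v^2-F(v)\bigr)-\tfrac12\langle J*v,v\rangle .
\]
The first term is continuous, and convex because $H'>0$. The second is
weakly continuous because $J(x-y)\in L^2(B\times B)$. So there is a
minimizer $\varphi$, and $\varphi\ne0$ by \eqref{eq:ball}. The function
$\psi=\one_BH^{-1}(J*\varphi)$ is a competitor, so
\[
 0\le\langle G(\varphi),\psi-\varphi\rangle
 =-\langle H(\psi)-H(\varphi),\psi-\varphi\rangle
 \le-m\|\psi-\varphi\|_2^2 .
\]
Thus we may take $\varphi=\psi$ everywhere. This function is continuous
on $B$, solves $H(\varphi)=J*\varphi$ there, and vanishes elsewhere. It is
therefore a subsolution.

The solution $v$ starting from $\varphi$ has $v_t(0)\ge0$, so it increases
pointwise to some $W\le1$. Then $v_t\to J*W-H(W)$ pointwise, and this limit
is zero because $v$ is bounded. So $\varphi\le W\in\cS$. By
Lemma~\ref{lem:smp}, applied to the subsolution $0$, we have $W>0$, so
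$W\not\equiv\varphi$. Lemma~\ref{lem:slide} gives $W\equiv1$. Hence $v$
spreads, and so does every solution that exceeds $\varphi$ at some time.
Since $\varphi\le\one_{B_R}$, this proves (a).

For (b), fix one such $\varphi$ and take $t_0=0$. Let $z'=f(z)$ with
$z(0)=b$. As $\max\varphi<1$, there is $T$ with $z(T)>\max\varphi$. If
$u_0\ge b$ on $B_L$, then \eqref{eq:lin} gives
$z(T)-u(T)\le e^{TJ*}\one_{\R^d\setminus B_L}$. The operator $e^{TJ*}$ is
convolution with a finite measure, so the right side tends to zero
uniformly on $B$ as $L\to\infty$. Thus $u(T)\ge\varphi$ if $L$ is large.
\end{proof}

\subsection{Reflection and compactness}

Assume (KM). Let $D$ be an open half-space, and let $x^\sigma$ be the
mirror image of $x$ in $\partial D$. For $x,y\in D$ we have
$|x-y|<|x-y^\sigma|$, so
\[
 k(x,y):=J(x-y)-J(x-y^\sigma)\ge0 .
\]
For $v\in\cB$, splitting the convolution along $\partial D$ gives
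\begin{equation}\label{eq:refl}
 (J*v)(x^\sigma)-(J*v)(x)
 =\int_Dk(x,y)\bigl(v(y^\sigma)-v(y)\bigr)\,dy,\qquad x\in D .
\end{equation}
So Lemma~\ref{lem:lin} applies on $D$ to $u(t,x)-u(t,x^\sigma)$, and
\begin{equation}\label{eq:order}
 u_0=0\text{ on }D\quad\Longrightarrow\quad
 u(t,x)\le u(t,x^\sigma)\qquad(x\in D,\ t\ge0).
\end{equation}
Suppose that $u_0$ vanishes outside $\overline B_{R_0}$. If
$|x|>|y|+2R_0$, the half-space of points closer to $x$ than to $y$ does not
meet $\overline B_{R_0}$. Therefore
\begin{equation}\label{eq:almost}
 u(t,x)\le u(t,y)\qquad\text{whenever }|x|>|y|+2R_0 .
\end{equation}

\begin{lemma}\label{lem:comp}
Assume \textup{(KM)}. If $u_0$ has compact support and $u$ does not spread,
then
\[
 \sup_{t\ge0}\|u(t)\|_2<\infty,\qquad
 \int_0^\infty\|u_t\|_2^2\,dt<\infty,\qquad \|u_t(t)\|_\infty\to0 .
\]
Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$
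converges uniformly to an element of $\cS_0$.
\end{lemma}

\begin{proof}
Fix $b\in(\vartheta,\beta)$, and $c>0$ with $F(s)\le-cs^2$ on $[0,b]$. By
\eqref{eq:almost} and Lemma~\ref{lem:spread}(b), $u(t,x)\le b$ for
$|x|>L_b+2R_0$ and all $t$. Consequently
\[
 \E(u_0)\ge\E(u(t))\ge-\int F(u(t))
 \ge c\|u(t)\|_2^2-(c+F(1))|B_{L_b+2R_0}| .
\]
With \eqref{eq:diss}, this proves the first two assertions. The third
follows from \eqref{eq:ut} with $s=t/2$, the bound $|u_t|\le1$, and the
Cauchy--Schwarz inequality.

By \eqref{eq:almost}, $|B_{|x|-2R_0}|\,u(t,x)^2\le\|u(t)\|_2^2$ for
$|x|>2R_0$. So $u(t,x)\to0$ as $|x|\to\infty$, uniformly in $t$. Also
$u=H^{-1}(J*u-u_t)$, where the functions $J*u(t)$ are uniformly Lipschitz
and $u_t\to0$ uniformly. The Arzel\`a--Ascoli theorem now gives a uniformly
convergent subsequence. Its limit decays at infinity and is a zero of $G$.
\end{proof}

\section{Decaying stationary solutions}\label{sec:stat}

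In this section (KM) holds and $U\in\cS_0\setminus\{0\}$. By
Lemma~\ref{lem:smp}, $0<U<1$.

\begin{lemma}\label{lem:int}
We have $\int(1+|x|^2)U\,dx<\infty$, $U\in H^1$ and $\int f(U)\,dx=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, the bounded function $g=((1+\gamma)U-H(U))_+$ has
compact support. Iterating $(1+\gamma)U\le J*U+g$ gives
\[
 U\le\sum_{n\ge0}(1+\gamma)^{-n-1}J^{*n}*g .
\]
Since $\int(1+|x|^2)\,J^{*n}*g\,dx=O(n^2)$, the first assertion follows.
Then $\nabla U=(\nabla J*U)/H'(U)\in L^2$, and integrating $H(U)=J*U$ gives
$\int f(U)=0$.
\end{proof}

\begin{lemma}\label{lem:sym}
There is $x_*$ such that $U(x)=V(|x-x_*|)$ with $V'<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$. Let $D_\lambda=\{x\cdot e>\lambda\}$, with
associated $\sigma$ and $k$, and put $w_\lambda(x)=U(x^\sigma)-U(x)$. By
\eqref{eq:refl},
\begin{equation}\label{eq:mp}
 H(U(x^\sigma))-H(U(x))=\int_{D_\lambda}k(x,y)w_\lambda(y)\,dy,
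 \qquad x\in D_\lambda .
\end{equation}
As $j$ is not constant, $j'<0$ on some open interval $I\subset(0,\infty)$.

\smallskip\noindent
\textit{Step 1. If $w_\lambda\ge0$ on $D_\lambda$, then $w_\lambda>0$ or
$w_\lambda\equiv0$ there.}
We have $k(x,y)>0$ when $|x-y|\in I$. So if $w_\lambda(x)=0$, then
\eqref{eq:mp} forces $w_\lambda(y)=0$ for all $y\in D_\lambda$ with
$|x-y|\in I$. Apply this at $x$, and then at $x+re$ with $r\in I$. It shows
that $w_\lambda$ vanishes near $x$. The zero set is thus open and closed in
$D_\lambda$.

\smallskip\noindent
\textit{Step 2. There is $\eta>0$ such that $w_\lambda\ge0$ on $D_\lambda$
as soon as this holds on the compact set
$Q_\lambda=\{U\ge\delta\}\cap\{x\cdot e\ge\lambda+\eta\}$.}
Note that
\[
 \int_{D_\lambda}k(x,y)\,dy=\int_{|z\cdot e|<x\cdot e-\lambda}J(z)\,dz\le1,
\]
and choose $\eta$ so that this is at most $m/2$ when
$x\cdot e-\lambda<\eta$. Let $\zeta=(-w_\lambda)_+$ on $D_\lambda$, and
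suppose $\zeta(x)>0$, so that $x\notin Q_\lambda$. If
$x\cdot e<\lambda+\eta$, then \eqref{eq:mp} gives
$m\zeta(x)\le\frac m2\sup\zeta$. Otherwise $U(x^\sigma)<U(x)<\delta$, and
\eqref{eq:mp} gives $(1+\gamma)\zeta(x)\le\sup\zeta$. Hence $\zeta\equiv0$.

\smallskip\noindent
\textit{Step 3. Moving the plane.}
For large $\lambda$ the set $Q_\lambda$ is empty, so $w_\lambda\ge0$. Let
$\lambda_*$ be the infimum of those $\lambda$ for which $w_\mu\ge0$ on
$D_\mu$ for all $\mu\ge\lambda$. It is finite, since
$w_\mu(0)\to-U(0)<0$ as $\mu\to-\infty$. By continuity
$w_{\lambda_*}\ge0$. If $w_{\lambda_*}$ were positive on $D_{\lambda_*}$,
then $w_\mu$ would be positive on $Q_\mu$ for all $\mu$ near $\lambda_*$,
and Step 2 would contradict the definition of $\lambda_*$. By Step 1, $U$
is therefore symmetric about $\partial D_{\lambda_*}$. A second parallel
plane of symmetry would make $U$ periodic. So $w_\lambda>0$ on $D_\lambda$
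for all $\lambda>\lambda_*$.

For $x\cdot e=\lambda>\lambda_*$, differentiating the equation gives
\[
 H'(U(x))\,\partial_eU(x)
 =-\int_{D_\lambda}\partial_eJ(x-y)\,w_\lambda(y)\,dy<0,
\]
because $\partial_eJ(x-y)\ge0$ for $y\in D_\lambda$, strictly when
$|x-y|\in I$. By symmetry, $\partial_eU$ vanishes only on
$\partial D_{\lambda_*}$. This plane therefore contains any fixed maximum
point $x_*$ of $U$. Since $e$ is arbitrary, $U$ is symmetric about every
hyperplane through $x_*$. So it is radial about $x_*$, and $V'<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
The pair $(x_*,V)$ is unique because $x_*$ is the only maximum point. If
$f\in C^2((0,1))$, then $U=H^{-1}(J*U)$ is $C^2$, since $0<U<1$ and
$J*U\in C^2$. It remains to show that $M=V(0)$ exceeds $\beta$.

Take $x_*=0$ and a unit vector $e$. The measure $d\mu=-V'(r)\,dr$ on
$(0,\infty)$ has mass $M$, and $U=\int\one_{B_s}\,d\mu(s)$. Put
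$q(r,s)=\int_{B_s(re)}J$. The equation at the points $re$ gives
\[
 \tfrac12M^2-F(M)=\int H(V(r))\,d\mu(r)=\iint q(r,s)\,d\mu(s)\,d\mu(r).
\]
The balls $B_s(re)$ and $B_r(-se)$ are disjoint and $J$ is even. Hence
$q(r,s)+q(s,r)\le1$, with strict inequality for small $r,s$. The double
integral is thus less than $\frac12M^2$. So $F(M)>0$, that is, $M>\beta$.
\end{proof}

\section{Convergence for compactly supported initial data}\label{sec:conv}

Throughout this section (KM) holds.

\subsection{A gradient inequality on uniform neighborhoods}

\begin{lemma}\label{lem:fred}
For $U\in\cS_0$ and $\lambda\ge0$, the self-adjoint operator
$\lambda-\cL_U$ is Fredholm of index zero on $L^2$.
\end{lemma}

\begin{proof}
The function $a=\lambda+H'(U)\ge m$ tends to
$a_\infty=\lambda+H'(0)>1$ at infinity, and
\[
 a^{-1}(\lambda-\cL_U)=\bigl(1-a_\infty^{-1}J*\bigr)
 -\bigl(a^{-1}-a_\infty^{-1}\bigr)J* .
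\]
The first operator on the right is invertible. The second is compact:
cutting off the factor $a^{-1}-a_\infty^{-1}$ exhibits it as a norm limit
of Hilbert--Schmidt operators.
\end{proof}

\begin{lemma}\label{lem:grad}
Assume \textup{(A)}. Given $U\in\cS_0$ and $\Lambda>0$, there are
$\varepsilon,C>0$ and $p\in(1,2]$ such that
\[
 |\E(v)-\E(U)|\le C\|G(v)\|_2^p
\]
for all $v\in X$ with $0\le v\le1$, $\|v\|_2\le\Lambda$ and
$\|v-U\|_\infty\le\varepsilon$.
\end{lemma}

\begin{proof}
The statement involves $H$ only on $[0,1]$, and $\|U\|_\infty<1$. In the
analytic case of (A), we may therefore change the extension of $H$ to
$s<0$ so that $H$ is analytic on an open interval containing
$[0,\|U\|_\infty]$, keeping $H'$ bounded and uniformly continuous.

\smallskip\noindent
\textit{Step 1. Local inversion.}
The space $Y=\ker\cL_U$ is finite dimensional by Lemma~\ref{lem:fred}. We
regard it as a subspace of $X$, representing $h\in Y$ by the bounded
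continuous function $(J*h)/H'(U)$. Let $P:L^2\to Y$ be the orthogonal
projection. The operator $A=P-\cL_U$ is injective and Fredholm of index
zero, hence invertible on $L^2$. It is also invertible on $X$: for
$g\in X$, the $L^2$ solution of $Ah=g$ has exactly one representative
satisfying $H'(U)h=g+J*h-Ph$ everywhere, and this representative is
bounded. The map
\[
 N:X\to X,\qquad N(v)=G(v)+P(v-U),
\]
satisfies $N(U)=0$ and $DN(U)=A$. So it has a local $C^1$ inverse $\Psi$
with $\Psi(0)=U$.

\smallskip\noindent
\textit{Step 2. The inequality on $\Psi(Y)$.}
We claim that for some $p\in(1,2]$ and all small $\xi\in Y$,
\begin{equation}\label{eq:red}
 |\E(\Psi(\xi))-\E(U)|\le C\|G(\Psi(\xi))\|_2^p .
\end{equation}
This is trivial if $Y=\{0\}$. That case includes $U=0$, since $H'(0)>1$.

In the analytic case, $H$ extends holomorphically to a complex
neighborhood of $[0,\|U\|_\infty]$. The first-order Taylor remainders of
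$H$ and $F$ are $O(|h|^2)$ there, and $H(0)=F(0)=F'(0)=0$. So $N$ and $\E$
extend to complex differentiable maps near $U$ in $X+iX$. The local inverse
of $N$ is then complex differentiable too, so $\Gamma=\E\circ\Psi$ is
analytic near $0$ in $Y$. By the chain rule,
$|\nabla\Gamma(\xi)|\le C\|G(\Psi(\xi))\|_2$, and Theorem~A gives
\eqref{eq:red}.

In the remaining case, $Y=\operatorname{span}\{\partial_iU\}$. Consider the
map
\[
 \R^d\to Y,\qquad h\mapsto N(U(\cdot+h))=P\bigl(U(\cdot+h)-U\bigr).
\]
It is $C^1$ because $U\in H^1$, and its derivative $h\mapsto h\cdot\nabla U$
at $0$ is onto. So it sends every neighborhood of $0$ onto a set containing
a neighborhood of $0$. Since $U(\cdot+h)\to U$ in $X$ as $h\to0$, it
follows that $\Psi(\xi)$ is a translate of $U$ for all small $\xi\in Y$.
The left side of \eqref{eq:red} then vanishes.

\smallskip\noindent
\textit{Step 3. General $v$.}
Let $v$ be as in the statement and put $\xi=P(v-U)$. A sequence that is
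bounded in $L^2$ and tends to zero uniformly tends to zero weakly, and $P$
has finite rank. Hence $\xi\to0$ as $\varepsilon\to0$, uniformly in $v$.
For small $\varepsilon$ we may therefore define $w=\Psi(\xi)$, and both $v$
and $w$ are uniformly close to $U$. Now
\[
 G(v)=N(v)-N(w)=A(v-w)+\bigl(a-H'(U)\bigr)(v-w),
\]
where $a=\int_0^1H'(w+s(v-w))\,ds$. As $\|a-H'(U)\|_\infty$ is small and
$A$ is invertible on $L^2$, we obtain $\|v-w\|_2\le C\|G(v)\|_2$. Since $G$
is Lipschitz on $L^2$, its $L^2$ norm is at most $C\|G(v)\|_2$ on the whole
segment from $v$ to $w$. Integrating $D\E$ along this segment and using
\eqref{eq:red}, we find
\[
 |\E(v)-\E(U)|\le C\|G(v)\|_2^2+C\|G(v)\|_2^p .
\]
The second term controls the first, because $\|G(v)\|_2\le C\Lambda$ and
$p\le2$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The alternatives clearly exclude one another. Suppose that $u$ does not
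spread. By Lemma~\ref{lem:comp} there are $t_n\to\infty$ and $U\in\cS_0$
with $\|u_t(t_n)\|_2\to0$ and $u(t_n)\to U$ uniformly. Take
$\varepsilon$ and $p$ from Lemma~\ref{lem:grad} with
$\Lambda=\sup_t\|u(t)\|_2$, and put $\alpha=1-1/p>0$.

The function $g(t)=\E(u(t))-\E(U)$ is nonincreasing, and $g(t_n)\to0$ by
Lemma~\ref{lem:grad}. So $g\ge0$. Suppose that
$\|u(t)-U\|_\infty\le\varepsilon$ on an interval $[t_n,T]$. Where $g>0$ in
this interval, \eqref{eq:diss} and Lemma~\ref{lem:grad} give
\[
 -(g^\alpha)'=\alpha g^{-1/p}\|u_t\|_2^2\ge c\|u_t\|_2
\]
with a constant $c>0$. Once $g$ vanishes, so does $\|u_t\|_2$. Hence
$\int_{t_n}^T\|u_t\|_2\,dt\le g(t_n)^\alpha/c$. Integrating \eqref{eq:ut}
with $s=t_n$, we conclude that
\[
 \int_{t_n}^T\|u_t\|_X\,dt\le
 \ell_n:=C\bigl(g(t_n)^\alpha+\|u_t(t_n)\|_\infty\bigr),
\]
with $C$ independent of $n$ and $T$. Since $\ell_n\to0$, we can fix $n$
with $\|u(t_n)-U\|_\infty+\ell_n<\varepsilon$. Then $\|u(t)-U\|_\infty$
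cannot reach $\varepsilon$ after time $t_n$, so the estimate holds for all
$T$. The orbit has finite length in $X$. It therefore converges in $X$,
necessarily to $U$.

If $U=0$, this is (i). Otherwise let $x_*$ be the center of $U$. If
$x_*\notin C_0$, some open half-space contains $x_*$ and misses $C_0$.
Letting $t\to\infty$ in \eqref{eq:order} gives $U(x_*)\le U(x_*^\sigma)$,
although $x_*$ is the only maximum point of $U$. So (iii) holds.
\end{proof}

\section{Threshold radii and critical solutions}\label{sec:thr}

\subsection{Radial instability}

The next lemma supplies the spectral assertion of Theorem~\ref{thm:main}
and is not used for anything else.

\begin{lemma}\label{lem:unst}
Assume \textup{(KM)} and let $U\in\cS_0\setminus\{0\}$ be radial. Then
$\cL_U$ has a positive eigenvalue with a nonnegative radial eigenfunction.
\end{lemma}

\begin{proof}
The function $v=\partial_1U\in L^2$ solves $\cL_Uv=0$ and has the sign of
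$-x_1$. Since $J>0$ almost everywhere on $B_\rho$,
\[
 \langle\cL_U|v|,|v|\rangle
 =\langle\cL_Uv,v\rangle+4\langle J*v_+,v_-\rangle>0 .
\]
So the top $\lambda$ of the spectrum of $\cL_U$ is positive, and by
Lemma~\ref{lem:fred} it is an eigenvalue. If $\phi$ is an eigenfunction,
then $|\phi|$ also maximizes the Rayleigh quotient and is an eigenfunction.
Its average over the orthogonal group is nonzero, nonnegative and radial,
and is again an eigenfunction.
\end{proof}

\subsection{Proof of the threshold theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $R<\underline R$, then \eqref{eq:L1} with $v=0$ gives
$\|u^R(T_f)\|_\infty<\vartheta/2$, so $u^R$ becomes extinct by
\eqref{eq:ext}. If $R>\overline R$, then $u^R$ spreads by
Lemma~\ref{lem:spread}(a). Since $u^R$ is nondecreasing in $R$, it remains
to show that the extinction and spreading sets are open. By \eqref{eq:L1},
\begin{equation}\label{eq:cont}
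 \limsup_{R'\to R}\|u^{R'}(T)-u^R(T)\|_\infty\le e^{-mT}
 \qquad\text{for each }T>0 .
\end{equation}
If $u^R$ becomes extinct, choose $T$ with
$\|u^R(T)\|_\infty+e^{-mT}<\vartheta$. If $u^R$ spreads, fix
$b\in(\vartheta,1)$ and choose $T$ with
$\inf_{B_{L_b}}u^R(T)-e^{-mT}>b$. By \eqref{eq:cont}, the criterion
\eqref{eq:ext} or Lemma~\ref{lem:spread}(b), respectively, applies to
$u^{R'}$ for all $R'$ near $R$.

(ii) Suppose that $R_{\rm ext}\le R<R'\le R_{\rm prop}$. By
Lemma~\ref{lem:comp}, along a common sequence of times $u^R$ and $u^{R'}$
converge uniformly to some $U,W\in\cS_0$, and $U\ne0$ by \eqref{eq:ext}.
For $|h|\le R'-R$ we have $\one_{B_R}(\cdot+h)\le\one_{B_{R'}}$, and hence
by comparison
\[
 U(\cdot+h)\le W .
\]
As $W\not\equiv1$, Lemma~\ref{lem:slide} gives $U(\cdot+h)\equiv W$ for all
these $h$. Thus $U$ is constant, which is impossible. Hence
$R_{\rm ext}=R_{\rm prop}$.

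The spectral assertion is Lemma~\ref{lem:unst}. The solution $u^{R_*}$
neither spreads nor becomes extinct. Under (A), Theorem~\ref{thm:dyn}
therefore shows that it converges in $X$ to some
$U_*\in\cS_0\setminus\{0\}$. By uniqueness for \eqref{eq:main},
$u^{R_*}(t)$ is radial, and so is $U_*$. Its only maximum point is then the
origin, and $U_*$ is radially decreasing by Theorem~\ref{thm:stat}.
\end{proof}

\section{Remarks}\label{sec:rem}

\begin{remark}
If $F(1)<0$, then $1-u$ solves \eqref{eq:main} with the reaction
$-f(1-s)$, which satisfies (F1)--(F2) and has positive integral. As in
\cite{Hu}, the three theorems then describe stationary solutions tending to
$1$ at infinity, and solutions whose data equal $1$ outside a ball.
\end{remark}

\begin{remark}
Hypothesis (A) enters only in Step 2 of Lemma~\ref{lem:grad}. Without it,
the critical radius is still unique under (KM), and $u^{R_*}(t)$ approaches
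the set $\cS_0\setminus\{0\}$ uniformly, by Lemma~\ref{lem:comp} and
\eqref{eq:ext}. Two questions raised in \cite{Hu} are not settled here:
whether convergence to a single state holds without (A), and whether the
threshold is sharp under (KR) alone.
\end{remark}

\end{document}
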